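\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\equalinlaw}{=_{\mathcal{D}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
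\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Relative exchangeability over vector spaces of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the random colorings of a countably infinite-dimensional vector space, over any countable field of characteristic zero, whose distributions are invariant under the general linear group.
Such a space has \emph{non-trivial definable closure}, and independent uniform variables attached to subspaces no longer suffice to generate its invariant colorings.
The one missing ingredient is a Haar-random polynomial map into an \emph{adelic nilmanifold}: every dissociated invariant coloring is obtained by sampling such a map and then coloring the lines independently.
Over the rationals, a single explicit random polynomial map generates all of these colorings.
\end{abstract}

\maketitle

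\section{Introduction}\label{section:introduction}

\subsection{Colorings of vector spaces}

Fix a countable field $K$ of characteristic zero and a $K$-vector space $V$ of countably infinite dimension. Put $V^\times:=V\setminus\{0\}$ and let $\GL(V)$ be the group of $K$-linear automorphisms of $V$.
A \emph{random coloring} is a family $X=(X_v)_{v\in V^\times}$ of random variables with values in a standard Borel space $S$.
For $S=\{0,1\}$ this is a random subset of $V^\times$.

With one relation for each linear equation, $V$ is an ultrahomogeneous relational structure with automorphism group $\GL(V)$.
The definable closure of a finite set is its span.

\subsection{Relative exchangeability}

Crane and Towsner \cite{CT} call a random structure \emph{exchangeable relative to} $\mathfrak{M}$ when its restrictions to isomorphic finite substructures of $\mathfrak{M}$ agree in distribution.
For $\mathfrak{M}=V$ this reads as follows.

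\begin{definition}[Linear exchangeability]\label{defn:exch}
A random coloring $X$ is \emph{linearly exchangeable} if $(X_{gv})_{v\in V^\times}\equalinlaw(X_v)_{v\in V^\times}$ for every $g\in\GL(V)$.
It is \emph{dissociated} if its restrictions to $V_1$ and $V_2$ are independent whenever $V_1,V_2$ are finite-dimensional subspaces with $V_1\cap V_2=0$.
\end{definition}

The theorems of \cite{CT}, like those of de Finetti, Aldous \cite{Aldous1981} and Hoover \cite{Hoover}, generate each entry of a random structure from independent uniform variables attached to subsets of its index.
They require trivial definable closure, and \cite[Section 5.2]{CT} raises the problem of going beyond such hypotheses.
For a vector space the conclusion itself has to change.

\begin{example}\label{ex:character}
Let $\chi$ be a Haar-random character of the additive group of $V$ and put $X_v=\chi(v)\in\R/\Z$.
This coloring is linearly exchangeable and dissociated, and $X_{v+w}=X_v+X_w$.
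So for independent $v,w$ the entries $X_v,X_w,X_{v+w}$ are pairwise independent but not jointly independent.
They cannot be generated from independent variables attached to the three lines.
\end{example}

Random quadratic and higher forms give further examples, and so do bracket expressions such as $\lfloor\alpha(v)\rfloor\beta(v)$.
The problem is to find all of the examples.

\subsection{Main theorems}

We solve this problem for every $K$.
Precise statements are in Section \ref{section:summary}, and here is their content.

Let $\ff$ be the completed free graded Lie algebra over $\Q$ with countably many generators in each positive degree.
It defines a pro-unipotent group, whose adelic points modulo its rational points form a compact space $N(\ff)$.
There is a canonical random polynomial map $\zeta:V\to N(\ff)$, distributed according to a Haar measure.

For $K=\Q$, Theorem \ref{thm:Q} says that a coloring is linearly exchangeable and dissociated if and only if it can be generated in two steps: sample $\zeta$, and then color each line independently, by a fixed rule that sees only the restriction of $\zeta$ to that line.
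The distribution of $\zeta$ does not depend on the coloring, so $\zeta$ plays the part of the uniform variables in the Aldous--Hoover theorem.
For general $K$, Theorem \ref{thm:main} gives the same description, with $\zeta$ sampled from an invariant subalgebra of the polynomial maps.
Every linearly exchangeable coloring is a mixture of dissociated ones (Lemma \ref{lem:mixture}).

As an application, Corollary \ref{cor:limits} shows that $N(\ff)$ is a universal domain for limits of functions on cyclic groups of prime order, with an explicit formula for the limiting densities of linear patterns.

We state the scope plainly.
The classification is complete for colorings, with arbitrary values and no regularity assumption.
It does not treat relations of higher arity or positive characteristic.
The proof uses two deep theorems, those of Candela and Szegedy and of Leibman, which we quote in Section \ref{section:background}.

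\subsection{Connections to the literature}

Describing the random arrays invariant under a given permutation group is a problem of Aldous \cite[Problem 12.18]{Aldous1985}.
Representations for homogeneous structures were found by Crane and Towsner \cite{CT,CT2} and Ackerman \cite{Ackerman}, and criteria for full exchangeability by Jahel and Tsankov \cite{JT} and Braunfeld, Jahel and Marimon \cite{BJM}.
None of these applies to $V$.

Austin \cite[Section 5.3]{Austin} asked for the colorings of $\mathbb{F}_2^{\oplus\mathbb{N}}$ that are invariant under the affine group.
Candela and Szegedy \cite{CS} represented them, and more generally all cubic exchangeable processes, by compact nilspaces.
Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} then answered Austin's question with a single universal abelian $2$-adic group.
These are the closest predecessors of the present paper.
Our setting differs in two ways.
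We assume no translation invariance.
Also, a space of characteristic zero is not a discrete cube, so the distribution of a coloring on cubes does not determine its distribution on the whole space.
We identify the latter.

Frantzikinakis \cite{Fr} showed that stationary sequences invariant under dilation are built from Bernoulli systems and pro-nilsystems, using the structure theorem of Host and Kra \cite{HK}.
The use of dilations to exclude rational frequencies comes from that circle of ideas.
The formula in Corollary \ref{cor:limits} is an exact infinitary relative of the counting lemma of Green and Tao \cite{GTreg} and of its extension by Altman \cite{Altman} to systems without the flag property.
Limit objects on nilspaces that vary with the sequence appear in \cite{CS,Szegedy}.

\subsection{Notation}

Unless $\Q$ is mentioned, subspaces, lines and independence are taken over $K$.
The letter $W$ is reserved for finite-dimensional $\Q$-subspaces of $V$, and $KW$ is the $K$-span of $W$.
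For a family $(X_v)$ we write $\bar X_v:=(X_{\lambda v})_{\lambda\in K^\times}$ for its restriction to the line through $v$.
The group $K^\times$ acts on such restrictions by the shifts $\sigma_\lambda$, so that $\bar X_{\lambda v}=\sigma_\lambda\bar X_v$.

An \emph{$n$-cube} in $V$ is a family $(x+\omega\cdot h)_{\omega\in\{0,1\}^n}$, where $\omega\cdot h=\sum_i\omega_ih_i$.
It is \emph{generic} if $x,h_1,\ldots,h_n$ are independent.

\subsection{Outline}

Section \ref{section:background} collects what we need about nilmanifolds and nilspaces.
Section \ref{section:summary} states the representation theorems, with examples.
Section \ref{section:proofs} proves them, and Section \ref{section:concluding} lists two open questions.

\section{Nilmanifolds and Nilspaces}\label{section:background}

\subsection{Adelic nilmanifolds}\label{section:adelic}

Let $\fu$ be a finite-dimensional nilpotent Lie algebra over $\Q$.
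For $R=\Q$, $\R$ or the ring of adeles $\A$, let $\fu(R)$ be $\fu\otimes R$ with the Baker--Campbell--Hausdorff group law, and put
\[N(\fu):=\fu(\A)/\fu(\Q).\]
By a \emph{lattice} we mean a subgroup of $\fu(\Q)$ that is discrete and cocompact in $\fu(\R)$.
The following facts are standard consequences of Mal'cev's theory and of strong approximation for unipotent groups \cite[Chapter 5]{CG}, \cite{PR}.
\begin{itemize}
\item $N(\fu)$ is compact and has a unique invariant probability measure, its \emph{Haar measure}. A homomorphism $\phi:\fu\to\fv$ induces a map $\phi:N(\fu)\to N(\fv)$. This map is injective if $\phi$ is, and it preserves Haar measure if $\phi$ is onto.
\item $N(\fu)=\varprojlim_\Delta\fu(\R)/\Delta$, the limit being over all lattices. This identification respects homomorphisms and Haar measures.
\item Every lattice lies in a finitely generated additive subgroup of $\fu$. If $L$ is any such additive subgroup, every lattice contains $qL$ for some integer $q\geq1$.
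\end{itemize}
For instance, $N(\Q)=\varprojlim_r\R/r^{-1}\Z$ is the group of characters $\theta:\Q\to\R/\Z$. If $\theta$ has image $t$ in $\R/r^{-1}\Z$, then $\theta(r)=rt$.

A \emph{graded algebra} is a finite-dimensional Lie algebra $\fu=\bigoplus_{i\geq1}\fu_i$ over $\Q$ with $[\fu_i,\fu_j]\subseteq\fu_{i+j}$.
For $q\in\Q^\times$, the \emph{dilation} $\delta_q$ is the automorphism that multiplies $\fu_i$ by $q^i$.
Taking $L$ graded in the third fact gives:
\begin{equation}\label{eq:shrink}
\text{for lattices }\Delta,\Delta'\text{ there is }q\geq1\text{ with }\delta_{nq}\Delta\subseteq\Delta'\text{ for all }n\geq1.
\end{equation}

\begin{lemma}\label{lem:hull}
Let $\fu$ be a graded algebra and $\zeta\in N(\fu)$.
There is a least graded subalgebra $\fs=\hull(\zeta)$ with $\zeta\in N(\fs)$.
If $\phi$ is a graded homomorphism, then $\hull(\phi\zeta)=\phi(\hull\zeta)$.
\end{lemma}

\begin{proof}
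We show that $\phi^{-1}(N(\fs))=N(\phi^{-1}\fs)$ for every homomorphism $\phi:\fu\to\fv$ of nilpotent algebras and every subalgebra $\fs\subseteq\fv$.
One inclusion is clear.
For the other, $\fs$ is joined to $\fv$ by a chain of subalgebras, each an ideal of codimension one in the next.
So we may assume that $\fs=\ker\ell$ for a homomorphism $\ell:\fv\to\Q$.
If $g\in\fu(\A)$ represents a point of $\phi^{-1}(N(\fs))$, then $\ell\phi(g)\in\Q$.
Choose $\gamma\in\fu(\Q)$ with $\ell\phi(\gamma)=\ell\phi(g)$.
Then $g\gamma^{-1}\in(\phi^{-1}\fs)(\A)$, as required.

Applied to an inclusion, this gives $N(\fs)\cap N(\fs')=N(\fs\cap\fs')$, so hulls exist.
Applied to $\phi$, it gives $\hull\zeta\subseteq\phi^{-1}(\hull\phi\zeta)$.
Finally $\phi\zeta\in N(\phi(\hull\zeta))$, so $\hull\phi\zeta\subseteq\phi(\hull\zeta)$.
\end{proof}

There are only countably many subalgebras, and $\hull$ is a Borel function.

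\begin{theorem}[Leibman \cite{Leibman}; see also \cite{GTorbits}]\label{thm:Leibman}
Let $\Delta$ be a lattice and $g:\Z\to\fu(\R)$ a polynomial.
Then $(g(n)\Delta)_{n\geq1}$ is equidistributed in $\fu(\R)/\Delta$ if and only if $\ell(g(n))$ is equidistributed modulo $1$ for every non-zero homomorphism $\ell:\fu\to\Q$ with $\ell(\Delta)\subseteq\Z$.
\end{theorem}

A \emph{pro-graded algebra} is the inverse limit $\fu=\varprojlim\fu^{(m)}$ of a sequence of graded algebras along graded surjections.
We put $N(\fu):=\varprojlim N(\fu^{(m)})$, with the limit of the Haar measures.
A \emph{closed graded subalgebra} is an inverse limit of graded subalgebras of the $\fu^{(m)}$, each mapping onto the one before.

\subsection{Nilspaces}\label{section:nilspaces}

We use the theory of Antol\'in Camarena and Szegedy \cite{ACS}, as presented in \cite{Candela1,Candela2}.
A \emph{compact nilspace} $Z$ comes with closed sets $C^n(Z)\subseteq Z^{\{0,1\}^n}$ of \emph{cubes}, each carrying a Haar measure.
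A \emph{morphism} from an abelian group to $Z$ is a map that takes cubes to cubes.
We need the following properties.
\begin{enumerate}
\item[(N1)] Cubes are preserved by the symmetries of $\{0,1\}^n$ and by restriction to faces. They can be \emph{glued}: if $[c_0,c_1]$ and $[c_1,c_2]$ are cubes, each written as a pair of opposite faces, then so is $[c_0,c_2]$.
\item[(N2)] Suppose $Z$ has \emph{step $k$}. A map defined on all but one vertex of $\{0,1\}^{k+1}$, whose restriction to every face missing that vertex is a cube, extends to a unique cube. For $n>k$, an $n$-dimensional configuration is a cube if all of its $(k+1)$-dimensional faces are.
\item[(N3)] A nilspace of step $k$ has a tower of canonical factors $Z=Z_k\to\cdots\to Z_0=\{*\}$, where $Z_j\to Z_{j-1}$ is a principal bundle for a compact abelian \emph{structure group} $A_j$. The $n$-cubes of $Z_j$ above a given cube of $Z_{j-1}$ form a torsor under the group of maps $\{0,1\}^n\to A_j$ whose alternating sum vanishes on every $(j+1)$-dimensional face. This group preserves the Haar measure of $C^n(Z_j)$. The quotient of $Z_j$ by a closed subgroup of $A_j$ is again such an extension of $Z_{j-1}$, and all of these factor maps preserve the Haar measures on cubes.
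\end{enumerate}
A nilspace has \emph{finite rank} if it has finite step and its structure groups are Lie groups.

A \emph{filtered nilmanifold of degree $k$} is a quotient $G/\Gamma$, where $G$ is a connected and simply connected nilpotent Lie group, $G=G_0=G_1\geq\cdots\geq G_{k+1}=1$ are closed connected subgroups with $[G_i,G_j]\subseteq G_{i+j}$, and $\Gamma$ is a discrete subgroup with $\Gamma\cap G_i$ cocompact in $G_i$.
Let $C^n(G)$ be the connected group generated by the configurations that equal some $g\in G_i$ on a face of codimension $i$ and equal $1$ elsewhere.
Its intersection with $\Gamma^{\{0,1\}^n}$ is generated by those configurations with $g\in\Gamma\cap G_i$.
The images of the groups $C^n(G)$ make $G/\Gamma$ a nilspace.
\begin{enumerate}
\item[(N4)] A compact nilspace of step $k$ and finite rank whose structure groups are connected is isomorphic to a filtered nilmanifold of degree $k$.
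\end{enumerate}

Write $\fg_i$ for the Lie algebra of $G_i$.
A map $g:\Z^d\to G$ is \emph{polynomial} if $\log g=\sum_{i\geq0}P_i$, where $P_i$ is a homogeneous polynomial of degree $i$ with values in $\fg_i$.
These are exactly the maps that take cubes into the groups $C^n(G)$.
They form a group, in which the $\Gamma$-valued ones are discrete and cocompact, and the same holds with the normalization $g(0)=1$; see \cite{GTorbits,GTreg}.
\begin{enumerate}
\item[(N5)] Every morphism $\Z^d\to G/\Gamma$ has the form $x\mapsto g(x)\Gamma$ with $g$ polynomial.
\end{enumerate}
Indeed, by induction on $k$ there is a polynomial $g$ that works modulo $G_k$.
The remaining discrepancy is a map into the torus $G_k/(\Gamma\cap G_k)$ whose differences of order $k+1$ vanish, and it lifts to $G_k$ through its expansion in binomial coefficients.

\subsection{Cubic couplings}

\begin{definition}[Cubic coupling \cite{CS}]
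Let $(\Omega,\mu_0)$ be a standard probability space.
Probability measures $\mu_n$ on $\Omega^{\{0,1\}^n}$, $n\geq0$, form a \emph{cubic coupling} if:
\begin{itemize}
\item[(i)] every injection $\{0,1\}^m\to\{0,1\}^n$ that extends to an affine map $\Z^m\to\Z^n$ pulls $\mu_n$ back to $\mu_m$;
\item[(ii)] $\mu_1=\mu_0\times\mu_0$;
\item[(iii)] for any two intersecting faces $F_1,F_2$ of codimension one, the coordinates in $F_1$ and in $F_2$ are conditionally independent given those in $F_1\cap F_2$.
\end{itemize}
\end{definition}

\begin{theorem}[Candela \& Szegedy \cite{CS}]\label{thm:CS}
For every cubic coupling there are compact nilspaces $Z^1,Z^2,\ldots$ of finite rank and measurable maps $\gamma_m:\Omega\to Z^m$ such that:
\begin{itemize}
\item[(a)] applied coordinatewise, $\gamma_m$ carries $\mu_n$ to the Haar measure of $C^n(Z^m)$;
\item[(b)] if $f:\Omega\to\R$ is bounded and $\E(f\mid\gamma_1,\gamma_2,\ldots)=0$, then $\int\prod_\omega f(y_\omega)\,d\mu_n(y)=0$ for all $n$.
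\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{CS} this is stated with a single compact nilspace, which is constructed in \cite[Section 4]{CS} as an inverse limit of nilspaces of finite step.
The form above follows because each of those is an inverse limit of nilspaces of finite rank, along maps that preserve the Haar measures on cubes \cite{ACS,Candela2}.

\section{Summary of Results}\label{section:summary}

\subsection{Random polynomial maps}

For a graded algebra $\fu$ and a finite-dimensional $\Q$-space $W$, let
\[\fu_W:=\bigoplus_{i\geq1}\fu_i\otimes\Sym^i(W^*).\]
This is the space of maps $W\to\fu$ whose $\fu_i$-component is a homogeneous polynomial of degree $i$ over $\Q$, for each $i$.
It is a graded algebra under the pointwise bracket.
A linear map $g:W'\to W$ induces a graded homomorphism $P\mapsto P\circ g$ from $\fu_W$ to $\fu_{W'}$, and multiplication by $q\in\Q^\times$ induces $\delta_q$.

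For a pro-graded algebra $\fu$, let $\fu_V$ be the inverse limit of the algebras $\fu^{(m)}_W$ over all $m$ and all $W\subseteq V$.
This is a pro-graded algebra of maps $V\to\fu$, on which $\GL(V)$ acts.
Evaluation at $v\in V$ is a homomorphism $\fu_V\to\fu$.
Thus every point $\zeta\in N(\fu_V)$ has \emph{values} $\zeta_v\in N(\fu)$, and $\zeta_{qv}=\delta_q\zeta_v$ for $q\in\Q^\times$.

Let $\ff^{(m)}$ be the free Lie algebra over $\Q$ on generators $e_{ij}$ $(1\leq i,j\leq m)$, with $e_{ij}$ of degree $i$, modulo the elements of degree greater than $m$.
Sending the extra generators to zero maps $\ff^{(m+1)}$ onto $\ff^{(m)}$.
We put $\ff:=\varprojlim\ff^{(m)}$.

\begin{definition}\label{defn:generated}
Let $\fs\subseteq\fu_V$ be a closed graded subalgebra that is invariant under $\GL(V)$, and let $\zeta$ be Haar distributed on $N(\fs)$.
A \emph{line rule} is a probability kernel $\kappa$ from $N(\fu)^{K^\times}$ to $S^{K^\times}$ that commutes with the shifts $\sigma_\lambda$, almost surely for the distribution of $\bar\zeta_v$.

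The \emph{coloring generated by $(\fs,\kappa)$} is obtained by choosing one non-zero vector $v$ on each line and, given $\zeta$, sampling the restrictions $\bar X_v$ independently from $\kappa(\bar\zeta_v)$.
\end{definition}

Since $\kappa$ commutes with the shifts, the distribution of $X$ does not depend on the chosen vectors.

\subsection{The Universal Representation}

\begin{theorem}\label{thm:Q}
Let $K=\Q$.
A random coloring is linearly exchangeable and dissociated if and only if it is equal in distribution to the coloring generated by $(\ff_V,\kappa)$ for some line rule $\kappa$.
\end{theorem}

Here $\bar\zeta_v=(\delta_q\zeta_v)_q$ is determined by $\zeta_v$.
So the representation has the familiar form
\begin{equation}\label{eq:rep}
\bar X_v=f(\zeta_v,\xi_{\Q v}),
\end{equation}
for one $v$ on each line. In \eqref{eq:rep}, $f:N(\ff)\times[0,1]\to S^{\Q^\times}$ is Borel, and the $\xi_{\Q v}$ are i.i.d.\ Uniform$[0,1]$ variables, indexed by the lines and independent of $\zeta$.

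Dissociation is not a real restriction.

\begin{lemma}\label{lem:mixture}
For any $K$, the distribution of a linearly exchangeable coloring is a mixture of distributions of dissociated linearly exchangeable colorings.
\end{lemma}

\begin{example}
If $\kappa$ is constant, then the lines carry independent copies of an arbitrary $\Q^\times$-stationary process.
\end{example}

\begin{example}
The one-dimensional quotient of $\ff$ spanned by a generator of degree $i$ gives the coloring $X_v=\chi(v^i)$, where $\chi$ is a Haar-random character of $\Sym^i(V)$.
For $i=1$ this is Example \ref{ex:character}.
\end{example}

\begin{example}
The Heisenberg algebra, with two generators of degree one, is also a quotient of $\ff$.
It gives a coloring whose value at an integer vector $v$ is the matrix
\[\begin{pmatrix}1&\alpha(v)&\gamma(v)\\0&1&\beta(v)\\0&0&1\end{pmatrix}\]
modulo the integer Heisenberg group.
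Here $\alpha,\beta$ are linear forms and $\gamma$ is a quadratic form, all with i.i.d.\ Uniform$[0,1]$ coefficients.
Reduction to a fundamental domain produces the bracket expressions mentioned in the introduction.
\end{example}

Theorem \ref{thm:Q} gives limit objects for linear patterns.
Regard linear forms $L_1,\ldots,L_t:\Z^d\to\Z$ as vectors in $\Q^d\subseteq V$, and let $\Psi^i\subseteq\Q^t$ be the set of vectors $(P(L_1),\ldots,P(L_t))$, where $P$ ranges over the rational homogeneous polynomials of degree $i$.
Then $\ff^\Psi:=\prod_i\ff_i\otimes\Psi^i$ is a closed graded subalgebra of $\ff^t$.

\begin{cor}\label{cor:limits}
Let $f_n:\Z/p_n\Z\to[-1,1]$, where $p_n\to\infty$ are primes.
After passing to a subsequence, there is a Borel function $F:N(\ff)\to[-1,1]$ such that
\[\lim_{n\to\infty}\ \frac1{p_n^d}\sum_{a\in(\Z/p_n\Z)^d}\ \prod_{j=1}^tf_n(L_j(a))=\int_{N(\ff^\Psi)}\prod_{j=1}^tF(y_j)\,dy\]
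for every system of non-zero, pairwise non-proportional linear forms $L_1,\ldots,L_t$.
\end{cor}

\begin{proof}
Let $a_1,a_2,\ldots$ be independent and uniform in $\Z/p_n\Z$.
For a finitely supported rational vector $v$, the variable $f_n(\sum_iv_ia_i)$ is defined for all large $n$.
Along a subsequence these variables converge jointly in distribution to a coloring $X$.
An invertible rational matrix is invertible modulo all large primes, so $X$ is linearly exchangeable and dissociated.
Apply Theorem \ref{thm:Q} and put $F(y)=\E(X_v\mid\zeta_v=y)$.
The limit on the left is then $\E\prod_jF(\zeta_{L_j})$.
Evaluation at $L_1,\ldots,L_t$ maps $\ff_V$ onto $\ff^\Psi$, so $(\zeta_{L_j})_j$ is Haar distributed on $N(\ff^\Psi)$.
\end{proof}

\subsection{Arbitrary Fields}

\begin{theorem}\label{thm:main}
Let $K$ be any countable field of characteristic zero.
A random coloring is linearly exchangeable and dissociated if and only if it is equal in distribution to the coloring generated by $(\fs,\kappa)$, for some $\GL(V)$-invariant closed graded subalgebra $\fs\subseteq\ff_V$ and some line rule $\kappa$.
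\end{theorem}

The polynomials in Theorem \ref{thm:main} are polynomials over $\Q$.
The field $K$ enters through the choice of $\fs$ and through the lines.

\begin{example}
Let $\fu=\Q$, placed in degree two, so that $\fu_V$ is the dual of $\Sym^2_\Q(V)$.
Every quotient of the $\GL(V)$-module $\Sym^2_\Q(V)$ determines an invariant subalgebra.
The quotient $\Sym^2_K(V)$ gives a random character of the $K$-square of $v$.
For an automorphism $\tau$ of $K$ and coordinates $v=(v_i)$, one similarly obtains a random character of the matrix $(v_i\,\tau(v_j))_{i,j}$.
\end{example}

\section{Linear Exchangeability}\label{section:proofs}

\subsection{Structure of proofs}

We first enlarge the coloring by auxiliary dimensions, so that its distributions on generic cubes form a cubic coupling.
Theorem \ref{thm:CS} then attaches to each vector a sequence of points in nilspaces, given which the lines are independent.
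This concerns only generic cubes, and the rest of the proof determines the joint distribution of those points on all of $V$.

We show that they define morphisms on $V$, including at the origin.
Divisibility of $V$ forces the nilspaces to be nilmanifolds, and it identifies each morphism with a point of an adelic nilmanifold.
Invariance under scalars implies that this point is Haar distributed on its hull.
Invariance under unipotent maps implies that the hull is not random.

\subsection{Auxiliary Dimensions}

Adjoining an infinite set of auxiliary indices is a device from the proof of the Aldous--Hoover theorem \cite{Aldous1981,Kallenberg}. It is used for cubes in \cite[Section 6]{CS}.

\begin{lemma}\label{lem:extension}
Let $X$ be linearly exchangeable and dissociated.
There is a dissociated linearly exchangeable coloring $Y$, with values in a standard Borel space $\Omega$, such that:
\begin{itemize}
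\item[(a)] $(\pi(Y_v))_v\equalinlaw X$ for some Borel map $\pi$;
\item[(b)] $Y_{\lambda v}=T_\lambda Y_v$ for some Borel maps $T_\lambda$, $\lambda\in K^\times$;
\item[(c)] the distributions $\mu_n$ of $Y$ on generic $n$-cubes form a cubic coupling.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lem:mixture} and \ref{lem:extension}]
To begin with, assume only that $X$ is linearly exchangeable.
Let $V'$ be a second copy of $V$.
Since $V\oplus V'\cong V$, we may regard $X$ as the restriction to $V$ of a linearly exchangeable coloring of $V\oplus V'$, which we also call $X$.
Put
\[Y_v:=(X_{\lambda v+w})_{\lambda\in K^\times,\,w\in V'},\qquad v\in V^\times.\]
For a subspace $U\subseteq V$, let $\mathcal{F}_U$ be the $\sigma$-field generated by the entries of $X$ in $U+V'$.

Let $U,H\subseteq V$ be finite-dimensional with $U\cap H=0$.
Choose linear embeddings $\iota_j:H\to V'$ such that each finite-dimensional subspace of $V'$ meets $\iota_jH$ trivially for all large $j$.
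Let $P$ be a bounded function of finitely many entries in $U+H+V'$, and let $P_j$ result from replacing each index $u+h+w$ by $u+\iota_jh+w$.
Let $Q$ be a bounded function of finitely many entries in $U+V'$.
For large $j$, the substitution is injective on the span of the indices of $P$ and $Q$, and it fixes the indices of $Q$.
Hence $\E(P_jQ)=\E(PQ)$.
The $P_j$ are uniformly bounded and $\mathcal{F}_U$-measurable, so
\begin{equation}\label{eq:weak}
P_j\longrightarrow\E(P\mid\mathcal{F}_U)\quad\text{weakly in }L^2.
\end{equation}

We apply \eqref{eq:weak} twice.
First, if $P$ involves only entries in $H+V'$, then every $P_j$ is $\mathcal{F}_0$-measurable.
Therefore $\mathcal{F}_H$ and $\mathcal{F}_U$ are conditionally independent given $\mathcal{F}_0$.

Second, let $F_1,F_2$ be distinct intersecting faces of codimension one in a generic cube. Put $F_0=F_1\cap F_2$ and let $U$ be the span of $F_2$.
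Then $F_1=F_0\cup(F_0+h)$ for some $h\notin U$, and we take $H=Kh$.
If $P$ is a function of finitely many coordinates of $(Y_v)_{v\in F_1}$, then $P_j$ is a function of $(Y_v)_{v\in F_0}$.
By \eqref{eq:weak}, so is $\E(P\mid\mathcal{F}_U)$.
Therefore $(Y_v)_{v\in F_1}$ and $(Y_v)_{v\in F_2}$ are conditionally independent given $(Y_v)_{v\in F_0}$ and $\mathcal{F}_0$.

Now take a regular conditional distribution of $Y$ given $\mathcal{F}_0$.
Each of the countably many isomorphisms between finite-dimensional subspaces of $V$ extends to an automorphism of $V\oplus V'$ fixing $V'$ pointwise.
So almost every conditional distribution is linearly exchangeable.
By the two preceding paragraphs, almost every one is also dissociated and satisfies axiom (iii) of a cubic coupling.
Axiom (i) follows from linear exchangeability, since the subcubes in question are generic, and axiom (ii) follows from dissociation.
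Property (b) holds by construction.

Let $\pi$ be the coordinate with $\lambda=1$ and $w=0$.
Applying $\pi$ proves Lemma \ref{lem:mixture}.
If $X$ is dissociated, then its restriction to $V$ is independent of $\mathcal{F}_0$, so almost every conditional distribution satisfies (a) as well.
Any one of them proves Lemma \ref{lem:extension}.
\end{proof}

From now on we fix $Y$ as in Lemma \ref{lem:extension} and take $X_v=\pi(Y_v)$.
We apply Theorem \ref{thm:CS} and put
\[z^m_v:=\gamma_m(Y_v),\qquad z_v:=(z^m_v)_{m\geq1}.\]

\begin{lemma}\label{lem:lines}
Given $(z_v)_{v\in V^\times}$, the variables $Y_v$ on distinct lines are conditionally independent, and the conditional distribution of $Y_v$ depends only on $\bar z_v$.
\end{lemma}

\begin{proof}
Let $v_0,\ldots,v_n$ lie on distinct lines, where $n\geq1$, and let $f_i:\Omega\to[-1,1]$ be Borel.
We first prove the usual generalized von Neumann inequality,
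\begin{equation}\label{eq:vN}
\Big|\E\prod_{i=0}^nf_i(Y_{v_i})\Big|^{2^n}\leq\int\prod_\omega f_0(y_\omega)\,d\mu_n(y).
\end{equation}
Let $U$ be the span of the $v_i$.
For $1\leq j\leq n$, choose a linear functional $\phi_j$ on $U$ with $\phi_j(v_0)=1$ and $\phi_j(v_j)=0$.
Choose vectors $h_{j,t}$ $(1\leq j\leq n,\ 1\leq t\leq T)$ that are independent over $U$.
For $\vec t\in\{1,\ldots,T\}^n$, the map
\[A_{\vec t}\,v:=v+\sum_j\phi_j(v)h_{j,t_j}\]
is injective on $U$.
So the expectation in \eqref{eq:vN} equals the expectation of the average of $\prod_if_i(Y_{A_{\vec t}v_i})$ over $\vec t$.
For $j\geq1$, the $j$-th factor does not depend on $t_j$.
By $n$ applications of the Cauchy--Schwarz inequality, the $2^n$-th power of this average is at most the average over $\vec t^{\,0},\vec t^{\,1}$ of
\[\prod_{\omega\in\{0,1\}^n}f_0\big(Y_{v_0+\sum_jh_{j,t_j^{\omega_j}}}\big).\]
The indices here form a generic cube unless $t^0_j=t^1_j$ for some $j$.
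Taking expectations, using Jensen's inequality and letting $T\to\infty$ gives \eqref{eq:vN}.

By Lemma \ref{lem:extension}(b), $\bar z_v$ is a fixed function of $Y_v$.
Let $\mathcal{Z}$ be the $\sigma$-field on $\Omega$ generated by this function. Every $\gamma_m$ is $\mathcal{Z}$-measurable.
By \eqref{eq:vN} and Theorem \ref{thm:CS}(b), the expectation $\E\prod_if_i(Y_{v_i})$ is unchanged when any one $f_i$ is replaced by $\E(f_i\mid\mathcal{Z})$, and hence when all of them are.
Applying this to the products of the $f_i$ with arbitrary bounded $\mathcal{Z}$-measurable functions, on arbitrarily many lines, proves the lemma.
\end{proof}

\subsection{From Cubes to Polynomial Maps}

In this subsection we fix $m$, write $Z=Z^m$ and $z(v)=z^m_v$, and let $k$ be the step of $Z$.
By Theorem \ref{thm:CS}(a), $z$ almost surely takes every generic cube to a cube.

\begin{lemma}\label{lem:morphism}
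There is a non-random point $z(0)\in Z$ for which $z:V\to Z$ is almost surely a morphism.
\end{lemma}

\begin{proof}
Let $h=(h_1,\ldots,h_{k+1})$ be independent.
The faces of $(\omega\cdot h)_\omega$ that miss the origin are generic.
By (N2), there is a unique value $z_h$ at the origin that completes $(z(\omega\cdot h))_{\omega\neq0}$ to a cube.

Suppose that $h'$ comes from $h$ by replacing $h_i$ with a vector $h_i'$ outside the span of $h$.
Let $F$ be the common face $\omega_i=0$.
The faces $F+h_i$ and $F+h_i'$ together form a generic cube, so gluing gives $z_h=z_{h'}$.
Any two independent tuples are connected by such replacements, through a third tuple independent of both.
Hence $z_h$ has a common value $z(0)$.
It is a function of the restriction of $Y$ to any subspace of dimension $k+1$.
By dissociation it is independent of itself, and so it is non-random.

Now let $(x+\omega\cdot h)_\omega$ be an arbitrary $(k+1)$-cube in $V$.
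Choose $u_1,\ldots,u_{k+1}$ independent over the span of $x$ and the $h_i$.
The grid of points $x+\sum_it_i$, with $t_i\in\{0,u_i,h_i\}$, consists of $2^{k+1}$ cubes.
The one indexed by $\omega$ has base point $x+\omega\cdot h$ and directions $u_i-\omega_ih_i$.
If its base point is non-zero, it is generic. Otherwise it is of the kind used to define $z(0)$.
In both cases $z$ takes it to a cube.
Gluing along each coordinate in turn shows that $(z(x+\omega\cdot h))_\omega$ is a cube.
Cubes of other dimensions are handled by (N1) and (N2).
\end{proof}

\begin{lemma}\label{lem:toral}
$Z$ is isomorphic to a filtered nilmanifold.
\end{lemma}

\begin{proof}
By (N4), it is enough to show by induction on $j\geq1$ that $A_j$ is connected.
By the inductive hypothesis and (N4), $Z_{j-1}=G/\Gamma$ with $G_j=1$.
Let $A_j^\circ$ be the identity component of $A_j$. Put $B=A_j/A_j^\circ$, which is finite, and $Z'=Z_j/A_j^\circ$.
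The image $z'$ of $z$ in $Z'$ is a morphism, and it is Haar distributed on each generic cube.
We must show that $B=0$.

The map $Z'\to G/\Gamma$ is a principal $B$-bundle, and hence a covering.
As $G$ is simply connected, the quotient map $G\to G/\Gamma$ has a continuous lift $s:G\to Z'$.
As $G$ is connected,
\[s(g\gamma)=s(g)+\rho(\gamma)\qquad(g\in G,\ \gamma\in\Gamma)\]
for a homomorphism $\rho:\Gamma\to B$.

For $c\in C^n(Z')$ and $g\in C^n(G)$ lying above the same cube of $G/\Gamma$, put
\[\psi(c,g):=\sum_\omega(-1)^{|\omega|}\big(c_\omega-s(g_\omega)\big)\in B.\]

Suppose $n=j+1$.
By (N3), $\psi$ depends only on $g$. It equals $b$ exactly when adding $b$ to the configuration $(s(g_\omega))_\omega$ at the vertex $0$ produces a cube.
So its finitely many level sets are closed in the connected group $C^{j+1}(G)$.
Since $\psi$ vanishes on constant cubes, it vanishes identically.

Suppose instead $n=j$.
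Then $\psi$ depends only on $c$.
Indeed, two choices of $g$ differ by a product of configurations that equal some $\gamma\in\Gamma$ on a face of codimension at most $j-1$ and equal $1$ elsewhere. The alternating sum of $\rho(\gamma)$ over such a face is zero.
This defines a Borel function $\psi:C^j(Z')\to B$.
By (N3), the Haar measure of $C^j(Z')$ is invariant under adding an element of $B$ at a single vertex.
So $\psi$ is uniformly distributed on $B$.

Finally, take a generic cube $(x+\omega\cdot h)_\omega$ of dimension $j$.
Put $q=j!\,|B|$ and let $\Lambda\cong\Z^{j+1}$ be generated by $x/q,h_1/q,\ldots,h_j/q$.
By (N5), the image of $z'|_\Lambda$ in $G/\Gamma$ lifts to a polynomial $g:\Lambda\to G$.
By the case $n=j+1$, the map $p:=z'-s\circ g:\Lambda\to B$ has vanishing differences of order $j+1$.
So $p$ is a combination, with coefficients in $B$, of products of binomial coefficients of total degree at most $j$.
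For $1\leq a\leq j$ and $t\in\Z$, the integer $\binom{qt}{a}=\frac{qt}{a}\binom{qt-1}{a-1}$ is divisible by $|B|$.
Hence $p$ is constant on $q\Lambda$, which contains our cube.
It follows that $\psi((z'(x+\omega\cdot h))_\omega)=0$ almost surely.
This variable is uniform on $B$, so $B=0$.
\end{proof}

Write $Z=G/\Gamma$.
After a translation we may assume that $z(0)=\Gamma$.
Let $\fu_i$ be the $\Q$-span of $\log(\Gamma\cap G_i)$, and form the external direct sum $\fu=\bigoplus_{i=1}^k\fu_i$.
The brackets $\fu_i\times\fu_j\to\fu_{i+j}$ make it a graded algebra.

\begin{lemma}\label{lem:adelic}
The morphisms $W\to G/\Gamma$ that send $0$ to $\Gamma$ are in Borel bijection with $N(\fu_W)$.
The bijection commutes with precomposition by $\Q$-linear maps.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finitely generated subgroup that spans $W$.
The group of polynomials $g:\Lambda\to G$ with $g(0)=1$ is $\fu_W(\R)$.
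Those with $g(\Lambda)\subseteq\Gamma$ form a lattice $\Delta_\Lambda$.
By (N5), the morphisms $\Lambda\to G/\Gamma$ that send $0$ to $\Gamma$ correspond to the points of $\fu_W(\R)/\Delta_\Lambda$.
Since $W$ is the directed union of the groups $\Lambda$, the morphisms on $W$ correspond to the points of $\varprojlim_\Lambda\fu_W(\R)/\Delta_\Lambda$.
We have $\Delta_{\Lambda/q}=\delta_q\Delta_\Lambda$, so by \eqref{eq:shrink} these lattices are cofinal.
The inverse limit is therefore $N(\fu_W)$.
Each of these identifications commutes with precomposition.
\end{proof}

\subsection{Measures Invariant under Dilation}

\begin{prop}\label{prop:dilation}
Let $\fv$ be a graded algebra and $\zeta$ a random point of $N(\fv)$ such that $\delta_q\zeta\equalinlaw\zeta$ for all $q\in\Q^\times$.
Then, conditionally on $\hull(\zeta)=\fs$, the point $\zeta$ is Haar distributed on $N(\fs)$.
\end{prop}

\begin{proof}
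The hull takes countably many values and is unchanged by dilation.
After conditioning, and replacing $\fv$ by $\fs$, we may assume that $\hull(\zeta)=\fv$ almost surely.

Let $\ell:\fv\to\Q$ be a non-zero homomorphism that vanishes on $\fv_j$ for all $j\neq i$.
Regard $\theta:=\ell(\zeta)\in N(\Q)$ as a character of $\Q$.
By Lemma \ref{lem:hull}, $\theta\neq0$.
Fix $r\in\Q^\times$ and $n\geq1$.
The event $\{\theta(r/n^i)=0\}$ is contained in $\{\theta(r)=0\}$, and by dilation invariance the two have the same probability.
So they agree almost surely.
The numbers $r/n^i$, $n\geq1$, generate $\Q$, and therefore $\theta(r)\neq0$ almost surely.
Thus, almost surely, $\theta$ is injective and takes irrational values on $\Q^\times$.
There are countably many $\ell$, so this holds for all of them at once.

Let $\Delta$ be a lattice.
By \eqref{eq:shrink}, there is a lattice $\Delta'$ with $\delta_n\Delta'\subseteq\Delta$ for all $n\geq1$.
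Let $u=\sum_iu_i\in\fv(\R)$, with $u_i$ of degree $i$, represent the image of $\zeta$ in $\fv(\R)/\Delta'$.
Then the image of $\delta_n\zeta$ in $\fv(\R)/\Delta$ is $g(n)\Delta$, where $g(n)=\sum_in^iu_i$.

Let $\ell:\fv\to\Q$ be any non-zero homomorphism.
Since $[\fv,\fv]$ is graded, the homogeneous components $\ell_i$ of $\ell$ are homomorphisms.
If $\ell_i\neq0$ and $r\in\Q^\times$ satisfies $r\ell_i(\Delta')\subseteq\Z$, then the character $\ell_i(\zeta)$ takes the value $r\ell_i(u_i)$ at $r$.
Hence $\ell_i(u_i)$ is irrational.
So $\ell(g(n))=\sum_in^i\ell_i(u_i)$ has an irrational non-constant coefficient, and it is equidistributed modulo $1$ by Weyl's theorem.

By Theorem \ref{thm:Leibman}, the sequence $g(n)\Delta$ is almost surely equidistributed.
Let $\Phi$ be a continuous function on $\fv(\R)/\Delta$, regarded as a function on $N(\fv)$.
Dilation invariance and bounded convergence give
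\[\E\,\Phi(\zeta)=\E\,\frac1T\sum_{n=1}^T\Phi(\delta_n\zeta)\longrightarrow\int\Phi\qquad(T\to\infty).\]
Since $\Delta$ was arbitrary, $\zeta$ is Haar distributed.
\end{proof}

\subsection{Proof of Theorems \ref{thm:Q} and \ref{thm:main}}

\begin{lemma}\label{lem:free}
For every pro-graded algebra $\fu$ there is a continuous graded homomorphism $\ff\to\fu$ that induces a surjection $\ff_V\to\fu_V$.
\end{lemma}

\begin{proof}
Put $\fu^{(0)}=0$, and suppose that a graded surjection $\ff^{(n)}\to\fu^{(m)}$ has been chosen.
For $n'$ large enough, define $\ff^{(n')}\to\fu^{(m+1)}$ as follows.
Send the generators of $\ff^{(n)}$ to homogeneous lifts of their images.
Send the other generators to homogeneous elements that span the kernel of $\fu^{(m+1)}\to\fu^{(m)}$.
This gives a compatible sequence of surjections, and hence a homomorphism $\ff\to\fu$.
The induced map $\ff_V\to\fu_V$ is onto each finite-dimensional quotient $\fu^{(m)}_W$, so it has dense image.
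Inverse limits of finite-dimensional spaces are linearly compact, so the image is also closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $X$ is generated by $(\fs,\kappa)$.
The group $\GL(V)$ acts on $\fs$ by automorphisms, which preserve the Haar measure of $N(\fs)$.
The distribution of $X$ does not depend on the vectors chosen on the lines, so $X$ is linearly exchangeable.

To prove dissociation, let $V_1\cap V_2=0$ and let $W_i\subseteq V_i$.
Write $\fs^{(m)}_W$ for the image of $\fs$ in $\ff^{(m)}_W$, and let $P\in\fs^{(m)}_{W_1\oplus W_2}$.
For $t\in\Q^\times$, some element of $\GL(V)$ fixes $V_1$ pointwise and multiplies $V_2$ by $t$.
So the map $w_1+w_2\mapsto P(w_1+tw_2)$ lies in $\fs^{(m)}_{W_1\oplus W_2}$.
It depends polynomially on $t$, so the same holds for $t=0$.
By this and the symmetric statement, restriction maps $\fs^{(m)}_{W_1\oplus W_2}$ onto $\fs^{(m)}_{W_1}\times\fs^{(m)}_{W_2}$.
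Hence the values of $\zeta$ on $V_1$ are independent of its values on $V_2$, and $X$ is dissociated.

Conversely, let $X$ be linearly exchangeable and dissociated, and let $Y$ and $z^m$ be as above.
Let $\fu^{(m)}$ be the product of the graded algebras associated with $Z^1,\ldots,Z^m$, and put $\fu=\varprojlim\fu^{(m)}$.
By Lemmas \ref{lem:morphism}, \ref{lem:toral} and \ref{lem:adelic}, the restriction of $(z^1,\ldots,z^m)$ to $W$ corresponds to a random point $\zeta^{(m)}_W\in N(\fu^{(m)}_W)$.
These points are compatible, so they define a random point $\zeta\in N(\fu_V)$, whose distribution is invariant under $\GL(V)$.
The value $\zeta_v$ encodes the restriction of $z$ to $\Q v$. So $\bar\zeta_v$ and $\bar z_v$ determine each other.

Put $\fs^{(m)}_W:=\hull(\zeta^{(m)}_W)$.
By Lemma \ref{lem:hull}, these algebras map onto one another when $W$ or $m$ decreases.
We claim that they are non-random.

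Fix $m$ and $W$, and omit $m$ from the notation.
Choose a $K$-linear map $D:V\to V$ with $D^2=0$ that is injective on $KW$ and satisfies $D(KW)\cap KW=0$.
The maps $u_t=1+tD$, $t\in\Q$, form a subgroup of $\GL(V)$ that preserves the finite-dimensional $\Q$-space $\widetilde W=W+DW$.
The random algebra $\fs_{\widetilde W}$ takes countably many values, and its distribution is invariant under this subgroup.
So every value of positive probability has a finite orbit.
As $\Q$ has no proper subgroup of finite index, every such value is fixed.
Thus $\fs_{\widetilde W}\circ u_1=\fs_{\widetilde W}$ almost surely. Restricting to $W$ gives
\[\fs_{u_1W}\circ u_1=\fs_W\quad\text{almost surely}.\]
The right side is a function of $Y$ on $KW$, and the left side is a function of $Y$ on $u_1(KW)$.
These two subspaces meet trivially.
By dissociation, $\fs_W$ is independent of itself, which proves the claim.

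The inverse limit $\fs$ of the algebras $\fs^{(m)}_W$ is therefore a non-random closed graded subalgebra of $\fu_V$.
It is invariant under $\GL(V)$ because the distribution of $\zeta$ is.
The scalar $q\in\Q^\times$ acts on $\fu^{(m)}_W$ as $\delta_q$.
By Proposition \ref{prop:dilation}, each $\zeta^{(m)}_W$ is Haar distributed on $N(\fs^{(m)}_W)$.
So $\zeta$ is Haar distributed on $N(\fs)$.

Let $\kappa$ be the conditional distribution of $\bar X_v$ given $\bar\zeta_v$.
The distribution of the pair $(\bar\zeta_v,\bar X_v)$ does not depend on $v$.
In particular it is invariant under the shifts, so $\kappa$ is a line rule.
Since $\bar X_v$ is a function of $Y_v$, Lemma \ref{lem:lines} shows that $X$ is generated by $(\fs,\kappa)$.

It remains to replace $\fu$ by $\ff$.
Take $\ff\to\fu$ from Lemma \ref{lem:free} and let $\widetilde\fs\subseteq\ff_V$ be the preimage of $\fs$.
It is an invariant closed graded subalgebra that maps onto $\fs$. So the Haar measure of $N(\widetilde\fs)$ projects to that of $N(\fs)$.
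Composing $\kappa$ with the coordinatewise map $N(\ff)^{K^\times}\to N(\fu)^{K^\times}$ gives the required line rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
One direction is a special case of Theorem \ref{thm:main}.
For the other, let $K=\Q$ and take $\fs\subseteq\fu_V$ as in the preceding proof.
For $W\neq0$, the part of $\fs^{(m)}_W$ of degree $i$ is a $\GL(W)$-invariant subspace of $\fu^{(m)}_i\otimes\Sym^i(W^*)$.
The representation $\Sym^i(W^*)$ is absolutely irreducible, so this subspace equals $\fh^{(m)}_i\otimes\Sym^i(W^*)$ for some $\fh^{(m)}_i\subseteq\fu^{(m)}_i$.

The space $\fh^{(m)}=\bigoplus_i\fh^{(m)}_i$ is the image of $\fs$ in $\fu^{(m)}$ under evaluation at any non-zero vector of $W$.
It is therefore a graded subalgebra, and it does not depend on $W$.
Hence $\fs=\fh_V$, where $\fh=\varprojlim\fh^{(m)}$.
Now apply Lemma \ref{lem:free} to $\fh$ in place of $\fu$.
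The preimage of $\fs$ is all of $\ff_V$, and the line rule is pulled back as before.
\end{proof}

\section{Concluding remarks}\label{section:concluding}

\subsection{Relations of higher arity}

Lemma \ref{lem:lines} uses the fact that distinct lines meet only at the origin.
For relations of higher arity, lines are replaced by subspaces, which can overlap.
The Cauchy--Schwarz argument then leads to directional box averages, and Theorem \ref{thm:CS} does not apply to them.
New examples also appear: to each finite-dimensional subspace $U$ one can attach an independent random polynomial map on $V/U$.

\begin{question}
Is every dissociated $\GL(V)$-invariant random relational structure generated by independent variables on subspaces together with random polynomial maps into adelic nilmanifolds, one for each subspace?
\end{question}

\subsection{Positive characteristic}

Lemmas \ref{lem:extension}, \ref{lem:lines} and \ref{lem:morphism} make no use of the characteristic.
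Divisibility is essential to Lemma \ref{lem:toral}, to Proposition \ref{prop:dilation}, and to the proof that the hull is non-random.

\begin{question}
For an infinite field of characteristic $p$, does Theorem \ref{thm:main} hold with $N(\ff)$ replaced by a compact abelian pro-$p$ group, as \cite{CGS} suggests?
\end{question}

\end{document}
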